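\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\rinv}{r_{\rm inv}}
\newcommand{\rc}{r_{\rm count}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}

\title{The invisible fraction of semi-visible jets\\ without a hadronization model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the invisible fraction $\rinv$ of semi-visible jets in confining dark sectors with $N$ degenerate flavors. Existing benchmarks either identify it with the fraction of stable dark pion species or take it from a hadronization model. We derive two-sided bounds on $\rinv$ that follow from flavor symmetry and hold for any hadronization dynamics and any mediator mass. When only flavor-diagonal pions decay, the mean invisible fraction of events with $n$ pions is at least
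$\frac{N(N^2+3N-6)}{(N-1)(N+2)(N+3)}\left(1-\frac1n\right)$,
and the prefactor is optimal for every $N$. For heavy mediators, we express the invisible energy fraction of every decay pattern through one non-perturbative number. We identify the patterns for which species counting is exact at leading power, to all orders in the dark coupling. Finally, we update the Snowmass benchmarks, show that a decay table used in recent simulations violates our bound, and give a consistent replacement.
\end{abstract}

\tableofcontents

\section{Introduction}

A confining dark sector coupled to the Standard Model (SM) by a heavy mediator can produce showers of dark hadrons at the LHC~\cite{SZ}. If some of these hadrons decay promptly and the others escape, the result is a semi-visible jet~\cite{CLL}. Searches for such jets~\cite{CMS} quote their limits as a function of
\begin{equation}
\rinv=\left\langle\frac{\text{number of stable dark hadrons}}{\text{number of dark hadrons}}\right\rangle ,
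\label{eq:rinv}
\end{equation}
so a limit can be applied to a theory only once the value of $\rinv$ in that theory is known.

The Snowmass report on dark showers~\cite{Snowmass} built benchmarks from the parameters of the underlying gauge theory, and assigned $\rinv$ by counting stable species. Batz, Cohen, Dainelli and Knapen~\cite{BCDK} have recently classified the sets of dark pions that symmetries can stabilize, and again approximate $\rinv$ by counting. However, the mediator does not populate all flavors equally, and dark hadronization cannot be tuned to data. To our knowledge, the error of the counting approximation has not been bounded.

In this work we show how much of $\rinv$ is fixed without any knowledge of hadronization. There are three main results.
\begin{itemize}
\item Explicit upper and lower bounds on $\rinv$ for any set of unstable pions and any traceless charge matrix, Eq.~\eqref{eq:general}. They require no expansion in a coupling or a mass ratio.
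\item An asymptotically optimal lower bound for the flavor-diagonal models of Ref.~\cite{Snowmass}, valid for all charge assignments, Eq.~\eqref{eq:floor}.
\item A formula for the invisible energy fraction at large mediator mass, Eq.~\eqref{eq:rE}. It covers all the patterns of Ref.~\cite{BCDK} and determines for which of them counting is exact.
\end{itemize}

Section~\ref{sec:setup} defines the models and reviews earlier work. The bounds are derived in Section~\ref{sec:bounds}, and the heavy-mediator limit is treated in Section~\ref{sec:energy}. Section~\ref{sec:bench} applies both to benchmarks and decay tables. All results are analytic.

\section{Dark sector scenarios and existing estimates}
\label{sec:setup}

\subsection{Theory setup}

We consider an $SU(N_c)$ theory with $N_c\ge3$, confinement scale $\Lambda_D$, and $N\ge 3$ degenerate fundamental quarks. The quarks are produced by a $Z'$ of mass $M$ through
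\begin{equation}
\mathcal L\supset -e_D Z'_\mu\,\bar q_D\gamma^\mu(Q_V+Q_A\gamma_5)q_D ,
\end{equation}
where $Q_V$ and $Q_A$ are Hermitian flavor matrices.

The flavor states of a dark pion form the space $\g$ of traceless $N\times N$ matrices, with inner product $\tr X^\dagger Y$ and dimension $D=N^2-1$. We write $T_a$ for an orthonormal Hermitian basis. The pions that decay visibly span a subspace $V\subset\g$, with orthonormal Hermitian basis $X_1,\dots,X_k$ and projector $P$. We define
\begin{equation}
\rc=1-\frac kD,\qquad S=\sum_{l=1}^k X_l^2 .
\end{equation}
We call $V$ \emph{balanced} if $S$ is proportional to the identity, that is, $S=(k/N)\one$. An important example is the space $\h$ of all diagonal pions, with $k=N-1$ and $\rc=N/(N+1)$. If the portal conserves each dark flavor number, as in the benchmarks of Ref.~\cite{Snowmass}, then $V\subseteq\h$.

Our assumptions are the following.
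\begin{itemize}
\item The shower, hadronization and strong decays respect $SU(N)$, parity and charge conjugation. Flavor breaking enters only at the production vertex and in the choice of $V$.
\item After strong decays, an event consists of $n\ge1$ adjoint pions and possibly some flavor singlets. Only the adjoint pions are counted in Eq.~\eqref{eq:rinv}.
\end{itemize}
Thus we mainly have in mind $m_{\rho_D}>2m_{\pi_D}$, and we neglect baryons, as Ref.~\cite{Snowmass} does. Baryons are restored in the lower bound of Section~\ref{sec:floor}.

\subsection{Existing benchmarks}

The $N_c=N=3$ benchmarks of Ref.~\cite{Snowmass} let three, two or one of nine pseudoscalars decay, giving $\rinv=2/3$, $7/9$ or $8/9$. The singlet $\eta'_D$ is treated as a ninth pion, which that report notes is an approximation. The stability of dark pions in specific models was studied in Refs.~\cite{BBG,BKKT}; see Ref.~\cite{ABK} for a review.

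In the classification of Ref.~\cite{BCDK}, $V$ consists of the traceless block-diagonal matrices in which block $b$ has size $d_b$ and is repeated $m_b$ times, with $\sum_b d_bm_b=N$. An unbroken $C$ or $CP$ can further restrict the Hermitian generators to be real or imaginary. That work leaves the relation between species counting and the actual shower to simulation.

A different estimate appears in Ref.~\cite{LLK}, whose setup is followed in Ref.~\cite{SVEJ}. There the fraction of diagonal pions depends on the hadronization parameter \texttt{probVector} and stays large as $N$ grows. We return to this in Section~\ref{sec:tables}.

\subsection{Existing symmetry constraints}

For two flavors, the analogous question in QCD was answered by Llewellyn Smith and Pais~\cite{LSP}; see also Ref.~\cite{DKWS}. In an $n$-pion state with $I=1$ and $I_3=0$, the mean neutral fraction lies between $(n-2)/5n$ and $(3n+2)/5n$. Section~\ref{sec:bounds} extends their idea to all $N$ and to general $V$. One ingredient, Eq.~\eqref{eq:mono}, is the singlet monogamy inequality of quantum cloning~\cite{KKR}.

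In Section~\ref{sec:energy} we use the reduction of meson fragmentation functions to three flavor channels, given for $SU(3)$ in Ref.~\cite{IMR}. We also use the evolution of track functions~\cite{CPTW,JLMWZ}.

\section{Bounds on the invisible fraction from flavor symmetry}
\label{sec:bounds}

\subsection{From the production amplitude to six weights}

After integration over momenta at fixed $n$, the vector--axial interference is a two-index pseudotensor built from the $Z'$ momentum alone, so it vanishes. We may therefore treat one Hermitian matrix $Q$ at a time. If both currents are present, their results are averaged with positive weights.

Fix all momenta, the $Z'$ polarization and the state of any singlets. The amplitude is then a vector in $\g^{\otimes n}$. It is linear in $Q$ and covariant, so it has the form
\begin{equation}
\psi=(\tr Q)\,\psi_0+\Phi(\tilde Q).
\end{equation}
Here $\tilde Q$ is the traceless part of $Q$, the vector $\psi_0$ is invariant, and $\Phi:\g\to\g^{\otimes n}$ commutes with $SU(N)$. The mean visible fraction is the expectation value of $n^{-1}\sum_jP_j$, where $P_j$ acts on pion $j$.

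By Schur's lemma, $\psi_0$ alone gives the visible fraction $k/D$. The interference $\langle\psi_0|P_j|\Phi(\tilde Q)\rangle$ is a sum of invariants linear in $\tilde Q$ and quadratic in $X_l$. The only such invariant is $\tr\tilde QX_l^2$, so the interference term is proportional to $\tr Q\,\tr(\tilde QS)$. \textbf{In this section we assume that $Q$ is traceless or that $V$ is balanced.} The singlet and adjoint parts then add incoherently, and it remains to study the latter.

Let $q$ be $\tilde Q$ normalized to $\tr q^2=1$, and normalize $\Phi$ to be an isometry. We represent the source by an extra tensor factor, labeled $0$:
\begin{equation}
\Psi=\frac1{\sqrt D}\sum_aT_a\otimes\Phi(T_a)\in\g^{\otimes(n+1)} .
\label{eq:Psi}
\end{equation}
This is an invariant unit vector, and
\begin{equation}
\langle\Phi(q)|P_j|\Phi(q)\rangle=D\,\langle\Psi|\,\big(|q\rangle\langle q|\big)_0\,P_j\,|\Psi\rangle .
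\end{equation}
Since $\Psi$ is invariant, we can replace the operator $D\,|q\rangle\langle q|\otimes P$ by its average $\hat v$ over $SU(N)$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llccc}
\toprule
$R$ & exchange & dimension $d_R$ & $\Omega_R$ & $v_R$ for $V=\h$\\
\midrule
$1$ & symmetric & $1$ & $-2N$ & $1$\\
$d$ & symmetric & $D$ & $-N$ & $\frac2{N+2}$\\
$+$ & symmetric & $\frac14N^2(N-1)(N+3)$ & $2$ & $\frac{N^2+5N+2}{N(N+2)(N+3)}$\\
$-$ & symmetric & $\frac14N^2(N+1)(N-3)$ & $-2$ & $\frac1N$\\
$f$ & antisymmetric & $D$ & $-N$ & $0$\\
$a$ & antisymmetric & $\frac12D(N^2-4)$ & $0$ & $\frac1{N+2}$\\
\bottomrule
\end{tabular}
\caption{Channels of $\g\otimes\g$. Channel $a$ is a conjugate pair of irreducible representations. Channel $-$ is absent for $N=3$. The last column assumes a diagonal charge matrix.}
\label{tab:channels}
\end{table}

The standard decomposition of $\g\otimes\g$~\cite{Cvitanovic} is given in Table~\ref{tab:channels}. The table includes the eigenvalues of $\Omega=\sum_at_a\otimes t_a$, where $t_a=[T_a,\cdot\,]$ and $\sum_at_a^2=2N$. Let $\Pi_R$ be the projector on channel $R$.

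The operator $\hat v$ commutes with $SU(N)$. Its entry between the two adjoints is proportional to $\sum_l\tr(\{q,X_l\}[q,X_l])$, which vanishes by cyclicity. Its eigenvalues on the two conjugate parts of channel $a$ agree, because $q$ and $X_l$ are Hermitian. Schur's lemma therefore gives
\begin{equation}
\hat v=\sum_Rv_R\Pi_R,\qquad v_R=\frac D{d_R}\sum_{l=1}^kp_R(X_l),\qquad p_R(X)=\|\Pi_R(q\otimes X)\|^2 .
\end{equation}
Each $v_R$ lies in $[0,1]$, since it is a sum of non-negative terms and equals $1$ for $V=\g$.

To compute $p_R$, set $c=\tr qX$, $t=\tr q^2X^2$ and $u=\tr qXqX$. The commutator and the traceless part of the anticommutator map $\g\otimes\g$ onto $\g$, with squared singular values $2N$ and $2(N^2-4)/N$. Hence
\begin{equation}
p_1=\frac{c^2}D,\qquad p_f=\frac{t-u}N,\qquad p_d=\frac{N(t+u)-2c^2}{N^2-4}.
\end{equation}
The symmetric channels sum to $(1+c^2)/2$ and the antisymmetric ones to $(1-c^2)/2$. Moreover $\sum_R\Omega_Rp_R=0$, because $\tr(X[T_a,X])=0$. These three relations give
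\begin{equation}
p_a=\frac{1-c^2}2-\frac{t-u}N,\qquad
4p_\pm=1+\left[1+\frac2{(N\pm1)(N\pm2)}\right]c^2+\frac{2\,[\pm(N\pm1)t-u]}{N\pm2}.
\label{eq:ppm}
\end{equation}
For $V=\h$ and diagonal $q$, the sums over $l$ are $\sum c^2=1$ and $\sum t=\sum u=1-1/N$. This yields the last column of Table~\ref{tab:channels}, which does not depend on the charges.

The visible fraction of the adjoint part is now
\begin{equation}
v=\sum_Rw_Rv_R,\qquad w_R=\frac1n\sum_{j=1}^n\langle\Psi|\Pi_R^{0j}|\Psi\rangle .
\label{eq:weights}
\end{equation}
The weights $w_R$ are non-negative and sum to one. They contain all the dependence on the shower and on hadronization, and they are independent of $q$ and $V$.

\subsection{Constraints on the weights}

A single source cannot be correlated arbitrarily with all $n$ pions. This leads to two constraints.

First, invariance means $\sum_{j=0}^nt_a^{(j)}\Psi=0$. Applying $t_a^{(0)}$ and summing over $a$ gives $\sum_{j\ge1}\Omega^{0j}\Psi=-2N\Psi$, so
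\begin{equation}
\sum_Rw_R\Omega_R=-\frac{2N}n .
\label{eq:cas}
\end{equation}

Second, let $e_j$ contract factors $0$ and $j$ with $\omega=\sum_aT_a\otimes T_a$, so that $D\,\Pi_1^{0j}=e_j^\dagger e_j$. The operator $\sum_je_j^\dagger e_j$ has the same norm as the $n\times n$ block matrix with entries $e_ie_j^\dagger$. The diagonal blocks equal $D$. The off-diagonal blocks only relabel tensor factors, so they are unitary. The norm is thus at most $D+n-1$, and
\begin{equation}
Dw_1\le\frac{D+n-1}n .
\label{eq:mono}
\end{equation}

\subsection{Bounds for an arbitrary decay pattern}

Define
\begin{equation}
\lambda(V)=\min\left\{v_a,\ \frac{Nv_+}{N+2},\ \frac{Nv_-}{N-2}\right\},
\end{equation}
omitting the last entry for $N=3$. By Eq.~\eqref{eq:ppm}, this is an explicit function of $q$ and $V$.

\medskip\noindent\textbf{Result 1.} \emph{If $Q$ is traceless or $V$ is balanced, then for any hadronization dynamics}
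\begin{equation}
\lambda(V^\perp)\big(1-2\langle1/n\rangle\big)\ \le\ \rinv\ \le\ 1-\lambda(V)\big(1-2\langle1/n\rangle\big).
\label{eq:general}
\end{equation}
\emph{In particular, uniformly in $Q$ and $V$,}
\begin{equation}
|\rinv-\rc|\le\frac4N+2\langle1/n\rangle .
\label{eq:uniform}
\end{equation}
(If $Q\propto\one$, there is no adjoint part and $\rinv=\rc$.)

\medskip
To prove this, note that $v_R\ge\lambda\,(1+\Omega_R/N)$ in every channel. For $R=a,\pm$ this is the definition of $\lambda$, and for $R=1,d,f$ the right side is not positive. Equations~\eqref{eq:weights} and \eqref{eq:cas} then give $v\ge\lambda(1-2/n)$. The trace of the operator inequality $\hat v\ge\lambda(1+\Omega/N)$ gives $k/D\ge\lambda$, so the singlet part obeys the same bound. Averaging over events proves the upper bound in Eq.~\eqref{eq:general}. Replacing $V$ by its orthogonal complement $V^\perp$ proves the lower bound.

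For Eq.~\eqref{eq:uniform} it suffices to show $\lambda(V)\ge k/D-4/N$ for every $V$. The Cauchy--Schwarz inequality gives $|u|\le t$. Hence $4p_+\ge1$, and
\begin{equation}
\frac{Nv_+}{N+2}\ge\frac kD\left[1-\frac{4N^2+7N+1}{N(N+2)(N+3)}\right]\ge\frac kD-\frac4N .
\end{equation}
Over a full basis of $\g$, the non-negative quantities $c^2$, $t-u$ and $(N-1)t+u$ sum to $1$, $N$ and $N^2-N-1$. Their sums over $V$ are no larger. We insert this in Eq.~\eqref{eq:ppm}, and use that $v_R\ge0$ and that $D/2d_a$ and $D/4d_-$ both exceed $1/D$. The outcome is
\begin{equation}
v_a\ge\frac kD-\frac3D,\qquad v_-\ge\frac kD-\frac{2(N^2-N-1)}{(N-2)D}.
\end{equation}
Both subtracted terms are at most $4/N$; for the second this is the statement $N^3-3N^2-N+4\ge0$. This completes the proof.

Equation~\eqref{eq:uniform} justifies species counting when both $N$ and $n$ are large. For small $N$, one should use Eq.~\eqref{eq:general} or the stronger bound below.

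\subsection{Flavor-diagonal decays}
\label{sec:floor}

\noindent\textbf{Result 2.} \emph{For any diagonal charges, any $V\subseteq\h$ and any hadronization dynamics,}
\begin{equation}
\boxed{\ \rinv\ge r_*\big(1-\langle1/n\rangle\big),\qquad r_*=\frac{N(N^2+3N-6)}{(N-1)(N+2)(N+3)}\ }
\label{eq:floor}
\end{equation}
\emph{For $V=\h$, the symmetries do not allow $r_*$ to be replaced by a larger constant, and in addition}
\begin{equation}
\rinv\le1-\frac{N^2+5N+2}{(N+2)^2(N+3)}\big(1-2\langle1/n\rangle\big).
\label{eq:ceiling}
\end{equation}

\medskip
Equation~\eqref{eq:ceiling} is Result~1 evaluated with Table~\ref{tab:channels}. For Eq.~\eqref{eq:floor} it suffices to take $V=\h$, since a smaller $V$ can only increase $\rinv$. With $K=(N+2)(N+3)$, the table gives
\begin{equation}
Kv_R\le N+7+(N+1)^2\,\delta_{R,1}-\frac{N-1}N\,\Omega_R .
\label{eq:cert}
\end{equation}
Indeed, the right side minus the left side is $0$ for $R=1,d,+$. It is $4(N-2)/N$, $2(N+3)$ and $4$ for $R=-$, $f$ and $a$, respectively. Multiplying by $w_R$ and using Eqs.~\eqref{eq:cas} and \eqref{eq:mono},
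\begin{equation}
Kv\le N+7+\frac{N+1}{N-1}\,Dw_1+\frac{2(N-1)}n\le K\left(1-r_*+\frac{r_*}n\right).
\label{eq:chain}
\end{equation}
The singlet part has visible fraction $1/(N+1)=1-r_*-4N^2/(DK)$, which also obeys this bound. Averaging over events proves Eq.~\eqref{eq:floor}.

The bound holds separately for each $n$. Weighting events by $n$ therefore gives a version for the ratio of mean multiplicities,
\begin{equation}
\frac{\langle n_{\rm stable}\rangle}{\langle n\rangle}\ge r_*\left(1-\frac1{\langle n\rangle}\right).
\label{eq:ratio}
\end{equation}
As a check, setting $N=2$ in Eqs.~\eqref{eq:floor} and \eqref{eq:ceiling} returns the isospin bounds of Ref.~\cite{LSP}.

\medskip\noindent\textbf{Optimality.} Every invariant unit vector $\Psi$ defines a covariant amplitude through Eq.~\eqref{eq:Psi}. Bose symmetry imposes no further condition at fixed, distinct momenta. For odd $n$, take
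\begin{equation}
\Psi\propto\int d\chi\;Y_\chi^{\otimes(n+1)},\qquad Y_\chi=\frac{\chi\chi^\dagger-\one/N}{\sqrt{1-1/N}},
\end{equation}
where $\chi$ runs uniformly over unit vectors in $\mathbb C^N$. For $Y_\chi\otimes Y_\chi$ we have $c=1$ and $t=u=(N^2-3N+3)/[N(N-1)]$, so $p_f=p_a=p_-=0$. Only the channels $1,d,+$ occur, and the first inequality in Eq.~\eqref{eq:chain} is an equality. Furthermore,
\begin{equation}
Dw_1=\frac{\iint d\chi\,d\chi'\,(\tr Y_\chi Y_{\chi'})^{n-1}}{\iint d\chi\,d\chi'\,(\tr Y_\chi Y_{\chi'})^{n+1}}\ge1,
\end{equation}
because the powers are even and $|\tr Y_\chi Y_{\chi'}|\le1$. It follows that $v>1-r_*$. The invisible fraction of this state thus lies between $r_*(1-1/n)$ and $r_*$, and tends to $r_*$ at large $n$.

These amplitudes are even under charge conjugation, as required for an axial current. For a vector current, we append three pions in the $C$-odd singlet $f^{abc}$. This does not change the limit.

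For $N=3$, the bound is attained exactly at every odd $n$. Let $\Psi$ be the sum, over all pairings of the $n+1$ factors, of products of $\omega$. It is fully symmetric, so only the channels $1,d,+$ occur. Also $e_j\Psi$ equals $D+n-1$ times the pairing sum of the remaining factors. Hence $\sum_je_j^\dagger e_j\Psi=(D+n-1)\Psi$, which saturates Eq.~\eqref{eq:mono}.

\medskip\noindent\textbf{Baryons.} Suppose an event also contains $n_B$ stable baryons and antibaryons, each carrying $N_c$ fundamental or antifundamental flavor indices. Between the source and one such index, $\Omega$ has eigenvalues $1$, $-1$ and $-N$. Equation~\eqref{eq:cas} is then replaced by $\sum_Rw_R\Omega_R\ge-(2N+N_cn_B)/n$, which raises the bound on $nv$ by $N_cn_B(N-1)/(NK)$. For $N_c\le16$ this is less than $(1-r_*)n_B$, since
\[
N(N^2+7N-6)-16(N-1)^2=(N-2)(N-3)(N-4)+8>0 .
\]
For these theories Eq.~\eqref{eq:floor} therefore remains valid, with baryons counted both in $n$ and in $\rinv$.

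\section{The invisible energy fraction for heavy mediators}
\label{sec:energy}

A detector is sensitive to the mean invisible \emph{energy} fraction $r_E$. For $M\gg\Lambda_D$ we can compute it using collinear factorization~\cite{CSS}. This states that the one-hadron inclusive rate at fixed $z=2E/M$ is a sum over partons of perturbative coefficient functions convolved with fragmentation functions. It holds to all orders in the dark coupling $\alpha_D$, up to powers of $\Lambda_D/M$, which we drop. In this section $Q_V$, $Q_A$ and $V$ are arbitrary.

\subsection{Flavor structure of fragmentation}

A gluon is a flavor singlet, so its fragmentation function into any one pion state is $F_g/D$, where $F_g$ is the sum over all pions.

For a quark in the flavor state $\phi$, the fragmentation function into a Hermitian pion state $X$ is the expectation value in $\bar\phi\otimes X$ of an invariant operator $W$. The space $\overline{\mathbb C^N}\otimes\g$ has three inequivalent components, with $\Omega=-N$, $1$ and $-1$. The first is the antifundamental, and its weight in $\bar\phi\otimes X$ is $Ns/D$, where $s=\phi^\dagger X^2\phi$. Normalization and $\langle\Omega\rangle=0$ fix the other two weights to be $\frac12[1\pm Ns/(N\pm1)]$.

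After normalizing each weight to unit sum over $X=T_a$, all three take the form $[1+\vartheta\,(Ns-1)]/D$, with
\begin{equation}
\vartheta=1,\qquad \frac1{N+2},\qquad-\frac1{N-2}.
\label{eq:three}
\end{equation}
The quark fragmentation function is a linear combination of these, so it equals
\begin{equation}
\frac1D\Big[F(z,\mu)+G(z,\mu)\,\big(N\phi^\dagger X^2\phi-1\big)\Big].
\label{eq:FF}
\end{equation}
Charge conjugation gives the same functions $F$ and $G$ for antiquarks. Summing over $V$, for quarks with flavor density matrix $\varrho$, gives $(kF+\kappa G)/D$, where
\begin{equation}
\kappa=N\tr(\varrho S)-k .
\label{eq:kappa}
\end{equation}

\medskip\noindent\textbf{Result 3.} \emph{If $V$ is balanced, the invisible fraction of the pions at each $z$ equals $\rc$ at leading power. This holds to all orders in $\alpha_D$ and for all charges. For general $V$, if pions carry all the energy, then at leading logarithmic order}
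\begin{equation}
\boxed{\ r_E=\rc-\frac{\kappa\,\theta(M)}{N^2-1},\qquad
\theta(M)=\theta(\mu_0)\left[\frac{\alpha_D(M)}{\alpha_D(\mu_0)}\right]^{8C_F/(3\beta_0)}\ }
\label{eq:rE}
\end{equation}
\emph{Here $\kappa$ is evaluated with $\varrho\propto Q_V^2+Q_A^2$, $C_F=(N_c^2-1)/(2N_c)$ and $\beta_0=(11N_c-2N)/3$. The number $\theta(\mu_0)$, defined at a perturbative reference scale, is independent of the charges and of $V$. It lies in $[-1/(N-2),\,1]$.}

\medskip
For balanced $V$, Eq.~\eqref{eq:kappa} gives $\kappa=0$ for every $\varrho$. Every parton then fragments into $V$ with exactly $k/D$ times its total pion fragmentation function. The coefficient functions cancel in the ratio, which proves the first statement. The argument applies to any hard process that factorizes, including $t$-channel production.

For general $V$, the Born process produces quarks with $\varrho=(Q_V^2+Q_A^2)/\tr(Q_V^2+Q_A^2)$. The momentum sum rule gives $\int zF\,dz=1$. The visible energy fraction is therefore $(k+\kappa\theta)/D$, with $\theta=\int zG\,dz$ evaluated at $\mu=M$.

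By Eq.~\eqref{eq:FF}, $G$ is proportional to a difference between quark flavors, so it obeys non-singlet evolution. The relevant moment is $\int zP_{qq}\,dz=-4C_F/3$, and thus
\begin{equation}
\frac{d\ln\theta}{d\ln\mu^2}=-\frac{\alpha_D}{2\pi}\,\frac{4C_F}3,\qquad \frac{d\ln\alpha_D}{d\ln\mu^2}=-\frac{\beta_0\alpha_D}{4\pi}.
\end{equation}
The ratio of these two expressions is the exponent in Eq.~\eqref{eq:rE}. Finally, at leading order fragmentation functions are number densities, so $W\ge0$. Then $\theta(\mu_0)$ is a convex combination of the three values in Eq.~\eqref{eq:three}. Positivity is used only in this last step.

\subsection{When is species counting exact?}

We now evaluate $S$ for the patterns of Ref.~\cite{BCDK}. The squares of an orthonormal basis of Hermitian $d\times d$ matrices sum to $d\,\one$. The real generators contribute $(d+1)/2$ of this and the imaginary ones $(d-1)/2$. Repeating a block $m$ times divides the sum by $m$. Removing the identity, where it is present, subtracts $1/N$. On block $b$, the matrix $S$ is therefore a multiple $S_b$ of the identity:
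\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\toprule
unstable generators & $S_b$ & balanced if all blocks share\\
\midrule
all & $d_b/m_b-1/N$ & $d_b/m_b$\\
real & $(d_b+1)/(2m_b)-1/N$ & $(d_b+1)/m_b$\\
imaginary & $(d_b-1)/(2m_b)$ & $(d_b-1)/m_b$\\
\bottomrule
\end{tabular}
\end{center}
If $V$ is not balanced, a mediator coupled only to the block with the largest $S_b$ has $\kappa>0$. Unless $\theta$ happens to vanish, \textbf{counting gives $r_E$ for all charges if and only if $V$ is balanced.}

Two examples show that the correction can dominate at large $N$.
\begin{itemize}
\item \emph{One unstable pion.} Let $V$ and the charges lie along ${\rm diag}(1,\dots,1,1-N)$. Then $\kappa=(N-2)^2/(N-1)$. The visible energy fraction behaves as $\theta/N$, whereas counting gives $1/N^2$.
\item \emph{One conserved flavor.} Take blocks of sizes $N-1$ and $1$, with the mediator coupled to the isolated flavor. Then $\kappa=-(N-1)(N-2)$ and $r_E=[2+(N-2)\theta]/(N+1)$. This behaves as $\theta$, whereas counting gives $2/(N+1)$.
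\end{itemize}

\subsection{Missing transverse momentum}

For two back-to-back jets of transverse momentum $p_T$, with visible energy fractions $x_1$ and $x_2$, the missing momentum is $p_T|x_1-x_2|$. Take $V=\h$, so that all quark and antiquark flavors are equivalent. At leading order the two jets fragment independently, and the mean square missing momentum is $2p_T^2\sigma_q^2$, where $\sigma_q^2$ is the variance of $x$.

The distribution of $x$ is a track function~\cite{CPTW}. Its evolution is non-linear in general, but the variance evolves linearly when quarks and gluons have the same mean~\cite{JLMWZ}. Here that condition is exact, since Eq.~\eqref{eq:FF} fixes both means to $1/(N+1)$. A splitting $i\to jl$ then gives the variance $z^2\sigma_j^2+(1-z)^2\sigma_l^2$. The $z^2$ moments of the leading-order splitting functions yield
\begin{equation}
\frac d{d\ln\mu^2}\begin{pmatrix}\sigma_q^2\\ \sigma_g^2\end{pmatrix}
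=-\frac{\alpha_D}{4\pi}\begin{pmatrix}\frac{25}6C_F&-\frac76C_F\\[3pt]-\frac7{15}N&\frac{14}5N_c+\frac23N\end{pmatrix}\begin{pmatrix}\sigma_q^2\\ \sigma_g^2\end{pmatrix}.
\end{equation}
For $N_c=N=3$ the eigenvalues of the matrix are $5.14$ and $10.81$, so $\sigma_q^2=c_1\,\alpha_D(M)^{0.57}+c_2\,\alpha_D(M)^{1.20}$. Hadronization enters the width only through the constants $c_1$ and $c_2$.

\section{Building consistent benchmarks}
\label{sec:bench}

\subsection{Validation of decay tables}
\label{sec:tables}

Equation~\eqref{eq:ratio} is a test that any flavor-symmetric simulation must pass. We apply it to the decay table of Ref.~\cite{LLK}. There, every off-diagonal $\rho_D$ decays to one diagonal and one off-diagonal pion, which is the pattern appropriate to two flavors.

Let $p$ denote \texttt{probVector}. Equations~(2.7) and (2.8) of that work give $1+p$ pseudoscalars per primary meson, of which $1/N+p(1-2/N)$ are diagonal. We subtract the $(1-p)/N^2$ primary singlets from both numbers, and use their value $p\simeq0.47$ for $m_{\pi_D}/\Lambda_D=0.6$. The resulting invisible fractions are shown in Table~\ref{tab:numbers}.

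\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\toprule
$N$ & lower bound $r_*$ & leading power & upper bound & decay table of Ref.~\cite{LLK}\\
\midrule
3 & 0.600 & 0.750 & 0.827 & 0.69\\
4 & 0.698 & 0.800 & 0.849 & 0.69\\
5 & 0.759 & 0.833 & 0.867 & 0.68\\
8 & 0.852 & 0.889 & 0.904 & 0.68\\
\bottomrule
\end{tabular}
\caption{Invisible fraction of adjoint pions for $V=\h$. The bounds are the large-$n$ limits of Eqs.~\eqref{eq:floor} and \eqref{eq:ceiling}. The leading-power value is $N/(N+1)$.}
\label{tab:numbers}
\end{table}

This decay table violates Eq.~\eqref{eq:ratio} for $N=5$ once $\langle n\rangle\gtrsim10$, and for $N=8$ once $\langle n\rangle\gtrsim5$. At such multiplicities, no flavor-symmetric hadronization dynamics can reproduce it. Its visible fractions in these two cases are $1.9$ and $2.9$ times $1/(N+1)$.

The consistent branching fractions are as follows.
\begin{itemize}
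\item The amplitude for $\rho_D\to\pi_D\pi_D$ is proportional to $f^{abc}$, as noted in Ref.~\cite{Snowmass}. A diagonal $\rho_D$ thus always gives two off-diagonal pions.
\item For $\rho_D^{12}$, each of the $N-2$ channels $\pi_D^{1j}\pi_D^{j2}$ with $j>2$ has weight one. The channels with a diagonal pion have total weight two. An off-diagonal $\rho_D$ therefore gives \textbf{one diagonal pion with probability $2/N$}, and none otherwise.
\item Charge conjugation selects $f^{abc}$ in $\omega_D\to3\pi_D$ and $d^{abc}$ in $\eta'_D\to3\pi_D$. Both states are singlets, so they contain $3/(N+1)$ diagonal pions on average. If two pions are diagonal, flavor conservation makes the third diagonal too. This has probability $v_f/(N+1)$ for $\omega_D$ and $v_d/(N+1)$ for $\eta'_D$.
\item Consequently, $\omega_D$ gives one diagonal pion with probability $3/(N+1)$, and none otherwise. The $\eta'_D$ gives zero, one or three in the ratio $N^2:3N:2$.
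\end{itemize}
With these values, a uniformly populated multiplet yields the diagonal fraction $1/(N+1)$, whatever the value of \texttt{probVector}.

\subsection{Proposed benchmarks}

The $N_c=N=3$ benchmarks of Ref.~\cite{Snowmass} have $m_{\pi_D}=0.6\Lambda_D$. The mass formulas of that report give $m_{\omega_D}\simeq2.5\Lambda_D$ and $m_{\eta'_D}\simeq3.1\Lambda_D$. Both exceed $3m_{\pi_D}$, so both singlets decay strongly into octet pions. We propose the following replacements.
\begin{itemize}
\item \emph{Three unstable species} (previously $2/3$). This case is not realized, since the octet contains only two diagonal pions.
\item \emph{Two unstable species} (previously $7/9$). At leading power $r_E=3/4$, for all charges and all hadronization parameters. At any mediator mass,
\[
\tfrac35-\tfrac35\langle1/n\rangle\le\rinv\le\tfrac{62}{75}+\tfrac{26}{75}\langle1/n\rangle .
\]
\item \emph{One unstable species} (previously $8/9$). With $V$ and the charges along ${\rm diag}(1,1,-2)$, we find $r_E=7/8-\theta/16$. For $M=1$~TeV, $\Lambda_D=10$~GeV and $\mu_0=50$~GeV, one-loop running gives $|\theta|\le0.66$. Thus $0.83\le r_E\le0.92$ at leading logarithmic order.
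\end{itemize}

The remaining benchmark of Ref.~\cite{Snowmass} has $N=4$ and $m_{\rho_D}<2m_{\pi_D}$. Its diagonal $\rho_D$ decay to $q\bar q$ and its off-diagonal $\rho_D$ to $\pi_Dq\bar q$. The first part of Result~3 applies to any adjoint multiplet, and both sets of states are balanced. At leading power, they therefore carry exactly $1/5$ and $4/5$ of the energy of the adjoint vector mesons, despite the unequal charges $(-1,2,3,-4)$.

\subsection{Final remarks}

Our results concern averages taken before any cut on visible momenta, since such cuts are not flavor blind. They also assume that quark mass splittings are too small to affect hadronization.

We have proved optimality only for Eq.~\eqref{eq:floor}. Result~1 does not cover an unbalanced $V$ together with $\tr Q\ne0$, although Result~3 does. Conversely, Result~3 does not control the softest hadrons, which matter for multiplicities but are included in Results~1 and~2. The constants $\theta(\mu_0)$, $c_1$ and $c_2$ remain non-perturbative inputs.

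\section{Summary and Perspectives}

We have replaced the counting estimate of the invisible fraction by statements that hold for any flavor-symmetric hadronization dynamics. At finite energy, $\rinv$ lies in an explicit interval, whose lower end is asymptotically optimal for flavor-diagonal decays. For heavy mediators, the invisible energy fraction equals the counting value for balanced decay patterns. For the other patterns, the leading correction is a known group factor times one bounded parameter with a calculable scale dependence.

These results suggest how to assign hadronization uncertainties in a search. For balanced patterns, the mean invisible energy fraction should be held fixed and the width of its distribution varied. For unbalanced patterns, $\theta$ should be varied as well. It would be useful to extract $\theta$ from string and cluster models, and to revisit many-flavor sensitivity studies with the branching fractions of Section~\ref{sec:tables}.

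\end{document}
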